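\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\Pinv}{\mathcal{P}^{\mathrm{inv}}}
\newcommand{\Iq}{I^{\mathrm{que}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}

\title{Quenched large deviation principle for words\\
cut by an arbitrary renewal process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A renewal process with increment law $\rho$ cuts a random sequence of letters
into words. Birkner, Greven and den Hollander obtained the \emph{quenched}
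large deviation principle (LDP) for the empirical process of these words for
i.i.d.\ letters and $\rho$ with an algebraic tail, and den Hollander and Poisat
extended it to letters with summable variation. We prove the quenched LDP for
\emph{every} $\rho$ and all $\psi$-mixing letters. The rate function is given
by one formula, valid also at infinite mean word length. The role of the tail
exponent is played by $\sup\{\beta\ge1\colon\sum_n\rho(n)^{1/\beta}<\infty\}$.
The two exponents differ when the support of $\rho$ is thin, in which case the
earlier formula has to be changed. We also prove that, for a compact alphabet
and $\rho(n)=n^{-\alpha+o(1)}$ with $\alpha\in(1,\infty)$, the quenched LDP
holds for \emph{every} stationary ergodic letter sequence. These two results
cannot be merged: for a stretched exponential $\rho$ we construct a mixing
letter sequence for which there is no quenched LDP.
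\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
\label{S1}

\subsection{Problem setting}

The \emph{letters} are the elements of a Polish space $E$, and the
\emph{words} are the elements of the disjoint union $\wE=\bigcup_{n\in\N}E^n$.
The shifts on $E^\N$ and $\wE^\N$ are denoted by $\theta$ and
$\widetilde\theta$, and the corresponding sets of invariant probability
measures, with the weak topology, by $\Pinv(E^\N)$ and $\Pinv(\wE^\N)$.
We write $\mu(f)$ for $\int f\,d\mu$, $h(\cdot\mid\cdot)$ for relative entropy,
$\LL_Q(\xi)$ for the law of $\xi$ under $Q$, and $h_Q(\xi)$ for the entropy of
this law when $\xi$ is discrete.

Let $X=(X_i)_{i\in\N}$ have law $\nu\in\Pinv(E^\N)$, with marginals $\nu_n$ on
$E^n$. Independently of $X$, let $\tau=(\tau_i)_{i\in\N}$ be i.i.d.\ with law
$\rho$ on $\N$. Set
\begin{equation}
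T_0:=0,\qquad T_i:=\tau_1+\dots+\tau_i,\qquad
Y^{(i)}:=X_{(T_{i-1},T_i]}\in\wE .
\end{equation}
The joint law of $(X,\tau)$ is $\Pr$, the law obtained by freezing $X=x$ is
$\Pr^x$, and the law of $Y=(Y^{(i)})_{i\in\N}$ under $\Pr$ is $P$. Our object
of study is the \emph{empirical process}
\begin{equation}
R_N:=\frac1N\sum_{i=0}^{N-1}
\delta_{\widetilde\theta^i(Y^{(1)},\dots,Y^{(N)})^{\mathrm{per}}}
\in\Pinv(\wE^\N),
\end{equation}
where ``per'' denotes periodic continuation. We say that \emph{the quenched
LDP holds with rate function $I$} if $I$ is deterministic, has compact level
sets and, for $\nu$-a.e.\ $x$, governs an LDP with rate $N$ for
$\Pr^x(R_N\in\cdot\,)$, $N\in\N$.

Let $\kappa$ denote concatenation of words. Under a law
$Q\in\Pinv(\wE^\N)$ we keep the notation $\tau_i$, $T_i$ for the word lengths
and their partial sums. We write $Q_M$ for the law of the first $M$ words and
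$K^{(M)}:=\kappa(Y^{(1)},\dots,Y^{(M)})$. Put
\begin{equation}\label{Hdef}
H_M(Q):=h(Q_M\mid P_M),\qquad H(Q\mid P):=\lim_{M\to\infty}\frac1M H_M(Q),
\end{equation}
and, when $m_Q:=\E_Q[\tau_1]<\infty$,
\begin{equation}\label{Psidef}
\Psi_Q:=\frac1{m_Q}\E_Q\Big[\sum_{k=0}^{\tau_1-1}\delta_{\theta^k\kappa(Y)}\Big],
\qquad
H(\Psi_Q\mid\nu):=\lim_{n\to\infty}\frac1n h\big((\Psi_Q)_n\mid\nu_n\big).
\end{equation}
The limits exist for $\psi$-mixing letters (Lemma~\ref{Lent}). For i.i.d.\
letters, $H(\,\cdot\mid P)$ is the rate function of the annealed LDP. The main
theorem of Birkner, Greven and den Hollander \cite{BGdH10} concerns i.i.d.\
letters and $\rho$ of infinite support with
\begin{equation}\label{oldtail}
\lim_{n\to\infty,\ \rho(n)>0}\frac{\log\rho(n)}{\log n}=-\alpha_0,
\qquad\alpha_0\in(1,\infty).
\end{equation}
It asserts the quenched LDP with a rate function that equals
\begin{equation}\label{oldrate}
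H(Q\mid P)+(\alpha_0-1)\,m_Q\,H(\Psi_Q\mid\nu)
\end{equation}
when $m_Q<\infty$, and is a limit of such expressions under truncation of the
words when $m_Q=\infty$. The cases $\alpha_0=1,\infty$ are treated there too.

\subsection{Main theorems}

We impose no condition on $\rho$. It enters through the exponent
\begin{equation}\label{alphadef}
\alpha:=\sup\Big\{\beta\ge1\colon\sum_{n\in\N}\rho(n)^{1/\beta}<\infty\Big\}
\in[1,\infty].
\end{equation}
The letters are called \emph{$\psi$-mixing} if $\psi(g)\to0$ as $g\to\infty$,
where
\begin{equation}
\psi(g):=\sup\Big|\frac{\nu(A\cap B)}{\nu(A)\nu(B)}-1\Big|,
\end{equation}
the supremum being over $n\in\N$ and non-null events $A\in\sigma(X_{(0,n]})$,
$B\in\sigma(X_{(n+g,\infty)})$. No rate is required. Finally, define
\begin{equation}\label{Jdef}
J_M(Q):=\sum_{n\in\N}Q(T_M=n)\,
h\big(\LL_Q(K^{(M)}\mid T_M=n)\mid\nu_n\big),\qquad
J(Q):=\limsup_{M\to\infty}\frac1M J_M(Q).
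\end{equation}
Thus $J(Q)$ is the relative entropy of the concatenation counted \emph{per
word}. This makes sense whether or not $m_Q$ is finite.

\begin{theorem}\label{Tmain}
{\bf [Quenched LDP for every renewal law]}
Let $E$ be Polish, $\nu$ $\psi$-mixing and $\rho$ arbitrary. Then the quenched
LDP holds with rate function
\begin{equation}\label{rate}
\Iq(Q)=H(Q\mid P)+(\alpha-1)\,J(Q),\qquad Q\in\Pinv(\wE^\N),
\end{equation}
with the convention $0\cdot\infty=\infty\cdot0=0$.
\end{theorem}

\begin{theorem}\label{Trate}
In the setting of Theorem~{\rm\ref{Tmain}}, $\Iq$ is affine and vanishes only
at $P$. If $1<\alpha<\infty$ and $H(Q\mid P)<\infty$, then the $\limsup$ in
\eqref{Jdef} is a limit. If $m_Q<\infty$, then it is again a limit, and
$J(Q)=m_Q\,H(\Psi_Q\mid\nu)$.
\end{theorem}

Theorem~\ref{Tmain} will be proved in Sections~\ref{S3}--\ref{S5},
Theorem~\ref{Trate} in Section~\ref{S6} and Appendix~\ref{SA}.

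Earlier results all restrict $\rho$. Birkner \cite{Bi08} treats i.i.d.\ letters
and exponential tails, for which $\alpha=\infty$. The paper \cite{BGdH10}
requires the limit in (\ref{oldtail}) to exist. Its proof for $m_Q=\infty$ was
repaired in \cite{BGdH23}, which also derives further representations of the
rate function; we claim no priority for (\ref{rate}) as a representation in
that setting. Den Hollander and Poisat \cite{dHP14} keep (\ref{oldtail}), with
$\alpha_0\in[1,\infty)$, and allow letters with summable variation. For such
letters the ratios $\nu(A\cap B)/\nu(A)\nu(B)$ are bounded away from $0$ and
$\infty$ (\cite[Lemma~4.1]{dHP14}), which implies $\psi$-mixing by a theorem of
Bradley \cite{Br83} (see also \cite[Sections~2.5 and~4]{Br05}). The
$\psi$-mixing class also contains all finitely dependent sequences and all
functions of irreducible aperiodic finite Markov chains. Our proofs do not use
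any of these earlier LDPs.

The exponent $\alpha$ does not change when the weights $\rho(n)$ are permuted,
so it is not a tail exponent. Under (\ref{oldtail}) we have
\begin{equation}\label{dim}
\alpha=\frac{\alpha_0}{d_\rho},\qquad
d_\rho:=\limsup_{n\to\infty}\frac{\log|\supp(\rho)\cap[1,n]|}{\log n}\in[0,1],
\end{equation}
because $d_\rho$ is the abscissa of convergence of
$\sum_{n\in\supp(\rho)}n^{-z}$. So (\ref{oldrate}) is recovered when
$d_\rho=1$. When $d_\rho<1$ it is incorrect in general, although
\cite{BGdH10} states it with no condition on the support. For example, take
fair coin tosses as letters, let $\rho$ live on the squares with
$\rho(n)\propto n^{-\alpha_0}$, and let $Q$ be the law under which every word
is the single letter $1$. Then $\Iq(Q)=-\log\rho(1)+2\alpha_0\log2$, whereas
(\ref{oldrate}) gives $-\log\rho(1)+\alpha_0\log2$. The lower bound in
\cite{BGdH10} uses increments of prescribed lengths, and these need not lie in
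$\supp(\rho)$.

\medskip
It is natural to ask whether mixing is needed at all. For an algebraic tail it
is not. Put
\begin{equation}
D_M(Q):=h\big(\LL_Q(\kappa(Y),\tau_1,\dots,\tau_M)\mid
\LL_Q(\kappa(Y))\otimes\rho^{\otimes M}\big),\qquad
D(Q):=\sup_{M\in\N}\frac1M D_M(Q),
\end{equation}
which is the relative entropy of the word lengths given the letters, and let
\[
\mathscr R_\nu:=\{Q\in\Pinv(\wE^\N)\colon m_Q<\infty,\ \Psi_Q=\nu\}.
\]

\begin{theorem}\label{Terg}
{\bf [Quenched LDP for every ergodic letter sequence]}
Let $E$ be compact and $\nu$ ergodic. Suppose that
$\log\rho(n)/\log n\to-\alpha$ as $n\to\infty$ through all integers, with
$\alpha\in(1,\infty)$. Then the quenched LDP holds with the convex rate function
\begin{equation}\label{ergrate}
\Iq(Q)=\sup_{\cO\ni Q,\ \cO\ \mathrm{open}}\ \
\inf_{Q'\in\cO\cap\mathscr R_\nu}D(Q').
\end{equation}
\end{theorem}

Formula (\ref{ergrate}) is of the type found by Rassoul-Agha and
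Sepp\"al\"ainen \cite{RS11} for random walks with bounded steps in an ergodic
environment. Den Hollander and Zamparo \cite{dHZ} prove quenched LDPs for
renewal-reward processes in an ergodic environment. Their rate is the number of
letters rather than the number of words, so the exponentially long words that
drive our results do not appear.

One might now hope for a quenched LDP for every $\rho$ and every ergodic $\nu$.
This is false.

\begin{theorem}\label{Tcounter}
Let $E=\{0,1\}$ and $\rho(n)\propto e^{-\sqrt n}$. There is a
$\nu\in\Pinv(E^\N)$, mixing in the sense of ergodic theory, such that for
$\nu$-a.e.\ $x$ the family $\Pr^x(R_N\in\cdot\,)$, $N\in\N$, satisfies no LDP
with rate $N$, not even with a rate function depending on $x$.
\end{theorem}

Theorems~\ref{Terg} and \ref{Tcounter} will be proved in Sections~\ref{S7} and
\ref{S8}. We do not determine the weakest mixing condition under which
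(\ref{rate}) holds, nor the exact class of $\rho$ for which ergodicity suffices.

\subsection{Heuristic explanation of main theorems}

Fix an ergodic $Q$ and abbreviate $H=H(Q\mid P)$, $J=J(Q)$. The annealed
probability $e^{-NH}$ of $\{R_N\approx Q\}$ has two factors. With probability
$e^{-NJ}$ the letters following a given site can be read as $N$ words typical
for $Q$, and with probability $e^{-N(H-J)}$ the renewal process then cuts them
in this way. When the letters are frozen, about $K=e^{NJ}$ starting sites have
to be tried. The cheapest ones to reach are the $K$ most likely values of
$\tau_1$, \emph{wherever they lie}. By (\ref{alphadef}), the $K$-th largest
weight of $\rho$ is at most $K^{-\alpha+o(1)}$, and is of this size along a
subsequence. This gives the cost $\alpha J+(H-J)$ in (\ref{rate}). A subsequence
is enough, because a strategy that works at one scale can be repeated.

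If $\alpha=\infty$, then no such search is affordable and we need $J=0$. The
required letters then have probability $e^{-o(N)}$, and a concentration
inequality shows that typical letters do just as well.

Without mixing, the letters near the origin may be unusually favourable for a
sparse set of $N$. If $\rho$ has an algebraic tail, then enlarging a long word
by a polynomial factor costs only a polynomial factor. Any such luck can
therefore be reproduced at all larger scales, which gives Theorem~\ref{Terg}.
For a stretched exponential tail it cannot, which gives Theorem~\ref{Tcounter}.

\subsection{Outline}

Section~\ref{S2} contains entropy estimates and a core lemma on concentration.
Sections~\ref{S3} and \ref{S4} give the local upper and lower bounds behind
Theorem~\ref{Tmain}. Neither requires an ergodic decomposition of $Q$ or a
truncation limit of rate functions. The four theorems are proved in
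Sections~\ref{S5}--\ref{S8}. Appendix~\ref{SA} identifies $J(Q)$ when
$m_Q<\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparatory facts}
\label{S2}

Throughout, $s$ is a fixed element of $\supp(\rho)$. Except in
Sections~\ref{S7}--\ref{S8} and where stated otherwise, $\nu$ is $\psi$-mixing
and $g\in\N$ is fixed with $\psi(g)\le\frac12$.

\subsection{Decoupling and entropy}

Let $I_1,\dots,I_k$ be intervals, any two separated by at least $g$ sites.
An inequality between measures extends from rectangles to the product
$\sigma$-algebra, so induction on $k$ gives
\begin{equation}\label{dec}
2^{-(k-1)}\bigotimes_{b=1}^k\LL_\nu(X_{I_b})\le\LL_\nu(X_{I_1},\dots,X_{I_k})
\le2^{k-1}\bigotimes_{b=1}^k\LL_\nu(X_{I_b}).
\end{equation}
Conditioning on $\tau$, we see that the same holds under $P$ for stretches of
words separated by at least $g$ words. In the same way $P$ is $\psi$-mixing,
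and hence ergodic. We will often use the Donsker--Varadhan formula
(\cite[Lemma~6.2.13]{DZ98})
\begin{equation}\label{DV}
h(\mu\mid\mu')=\sup\{\mu(\varphi)\colon\mu'(e^\varphi)=1\},
\end{equation}
where $\varphi$ may run over either the bounded continuous or the bounded
measurable functions.

\begin{lemma}\label{Lent}
{\rm(a)} The limits in \eqref{Hdef} and \eqref{Psidef} exist, and
$H_M(Q)\le(M+g)H(Q\mid P)+\log2$.\\
{\rm(b)} $0\le J_M(Q)\le H_M(Q)$.\\
{\rm(c)} If $\alpha>1$ and $H(Q\mid P)<\infty$, then $h_Q(T_M)=o(M)$.
\end{lemma}

\begin{proof}
(a) Insert in (\ref{DV}) the sum of a function of the first $M$ words and a
function of the last $M'$ words, and use (\ref{dec}). This gives
$H_{M+g+M'}\ge H_M+H_{M'}-\log2$. Hence $n\mapsto H_{n-g}-\log2$ is
superadditive, and $H_M/M\to\sup_M(H_M-\log2)/(M+g)$. The same argument applies
to letters.

(b) Relative entropy does not increase under the map $\kappa$, so the chain rule
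gives $H_M(Q)\ge h(\LL_Q(T_M)\mid\rho^{*M})+J_M(Q)$.

(c) Let $\mu=\LL_Q(\tau_1)$. By (a), $h(\mu\mid\rho)\le H_1(Q)<\infty$. Pick
$\gamma<1$ with $\sum_n\rho(n)^\gamma<\infty$. Applying (\ref{DV}) to
truncations of $(1-\gamma)\log(1/\rho)$, we get
$(1-\gamma)\mu(\log(1/\rho))\le h(\mu\mid\rho)+\log\sum_n\rho(n)^\gamma$. Thus
$h_Q(\tau_1)\le\mu(\log(1/\rho))<\infty$. Splitting $T_M$ into the contributions
of the lengths $\le L$ and $>L$, we have
\[
h_Q(T_M)\le\log(ML+1)+M\,h_Q(\tau_11_{\{\tau_1>L\}}).
\]
The last entropy tends to $0$ as $L\to\infty$ because $h_Q(\tau_1)<\infty$.
\end{proof}

\subsection{Local observables}

A \emph{local observable} is a continuous map $\Phi\colon\wE^r\to[-1,1]^d$ that
vanishes whenever one of its $r$ arguments is longer than $L$, for some
$r,d,L\in\N$. Let $|\cdot|$ be the maximum norm. The sets
$\{Q'\colon|Q'(\Phi)-Q(\Phi)|<\eta\}$ form a neighbourhood base at $Q$. Indeed,
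by including the indicator that all $r$ words have length $\le L$ as a
coordinate of $\Phi$, we control the mass of the long words as well. Given
$\Phi$, put
\begin{equation}
S_N:=\sum_{i=0}^{N-r}\Phi(Y^{(i+1)},\dots,Y^{(i+r)}),
\end{equation}
so that $|S_N-NR_N(\Phi)|\le r$, and define the following functions of $x$:
\begin{equation}
Z_N(u,\eta):=\Pr^x\big(|S_N-Nu|\le\eta N\big),\qquad
Z_{N,n}(u,\eta):=\Pr^x\big(|S_N-Nu|\le\eta N,\ T_N=n\big).
\end{equation}
Note that $Z_{N,n}$ depends only on $x_{(0,n]}$.

\subsection{A core lemma}

The next lemma says that whatever can be achieved on a set of letter sequences
of not too small exponential probability can be achieved on almost all of them.
The difficulty is that $Z_N$ depends on infinitely many letters. We use
Talagrand's convex distance inequality \cite[Theorem~4.1.1]{Ta95} in the
following form. Let $A,A'$ be measurable subsets of a finite product of
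probability spaces. Suppose that for each $x\in A$ there are weights
$w_j(x)\ge0$ with $\sum_jw_j(x)^2\le\sigma^2$ and
$\sum_{j\colon x_j\ne x'_j}w_j(x)\ge t$ for all $x'\in A'$. Then the product of
the probabilities of $A$ and $A'$ is at most $e^{-t^2/4\sigma^2}$.

\begin{lemma}\label{Lcore}
For every local observable $\Phi$ and $\delta>0$ there is a $c>0$ such that,
for $N$ large enough and all $u$, $\eta$ and $z>0$,
\begin{equation}
\nu\big(Z_N(u,\eta)>z\big)>e^{-cN}\quad\Longrightarrow\quad
\nu\big(Z_N(u,\eta+\delta)<cz\big)\le e^{-cN}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $k\in\N$ so large that $\eps:=1/k$ and $\Delta:=2rL\eps$ satisfy
$\eps\le\frac12$ and $10\Delta\le\delta$. Choose $g_1$ with
$\psi(g_1)\le\eps$, and put $c_1:=\eps^2L/(4kg_1)$.

\medskip\noindent
{\bf 1.} \emph{Erasing gaps.}
Call a site \emph{visible} for $\tau$ if it lies in one of the first $N$ words
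and this word has length $\le L$. There are at most $LN$ visible sites. Only
the letters at these sites affect $S_N$, and changing $\eps LN$ of them changes
$S_N$ by at most $\Delta N$. For $a=0,\dots,k-1$ let
$\Gamma_a:=\{i\in\N\colon\lfloor(i-1)/g_1\rfloor\equiv a\bmod k\}$. For
$m\in\N$, let $F_a(x,t)$ be the $\rho^{\otimes N}$-probability of those $\tau$
for which
\begin{itemize}
\item $T_N\le m$, and $\Gamma_a$ contains at most $\eps LN$ visible sites;
\item $|S_N-Nu|\le tN$ once the letters of $x$ in $\Gamma_a$ are overwritten by
a fixed letter.
\end{itemize}
Since the $\Gamma_a$ partition $\N$, we have
\begin{equation}\label{erase}
\Pr^x\big(|S_N-Nu|\le\eta N,\,T_N\le m\big)\le\sum_aF_a(x,\eta+\Delta),
\qquad F_a(x,t)\le Z_N(u,t+\Delta).
\end{equation}
Fix $a$. Then $F_a$ is a function of the \emph{blocks} $B_1,B_2,\dots$ of
letters on the components of $(0,m]\setminus\Gamma_a$. These have length
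$\le kg_1$ and are separated by $g_1$ sites. Let $\mu$ be their joint law and
$\mu'=\bigotimes_j\mu_j$ the product of their marginals. Let $\pi_{x,t}$ be
$\rho^{\otimes N}$ conditioned on the event defining $F_a(x,t)$. No constant
below depends on $m$.

\medskip\noindent
{\bf 2.} \emph{Independent blocks.} For $y>0$,
\begin{equation}\label{tal}
\mu'\big(F_a(\cdot,t)\ge y\big)\;\mu'\big(F_a(\cdot,t+2\Delta)<y/2\big)
\le e^{-c_1N}.
\end{equation}
Indeed, for $x$ in the first set let $w_j(x)$ be the $\pi_{x,t}$-mean number of
visible sites in block $j$. Then $\sum_jw_j(x)^2\le kg_1LN$. Suppose that the
blocks in which $x'$ differs from $x$ have total weight $\le\eps LN$. By
Markov's inequality they contain at most $2\eps LN$ visible sites with
$\pi_{x,t}$-probability $\ge\frac12$, and so $F_a(x',t+2\Delta)\ge y/2$. Now
apply Talagrand's inequality.

\medskip\noindent
{\bf 3.} \emph{Random resampling.} Fix $x$. Select the blocks independently,
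each with probability $\le2\eps$, and let $x'$ be any configuration that agrees
with $x$ on the other blocks. Then
\begin{equation}\label{resample}
F_a(x',t+3\Delta)\ge\tfrac12F_a(x,t)\quad\text{with probability }\ge1-2e^{-c_1N}.
\end{equation}
Indeed, for fixed $\tau$, Hoeffding's inequality shows that the selected blocks
contain more than $3\eps LN$ visible sites with probability at most
$\exp[-2(\eps LN)^2/(kg_1LN)]\le e^{-c_1N}$. Average this over $\pi_{x,t}$ and
use Markov's inequality.

\medskip\noindent
{\bf 4.} \emph{Two couplings.} Under $\mu$, the law of $B_j$ given the earlier
blocks has a density $f_j(\,\cdot\mid B_{<j})\in[1-\eps,1+\eps]$ with respect
to $\mu_j$. Given $B$ with law $\mu$, keep $B_j$ with probability
$(1-\eps)/f_j(B_j\mid B_{<j})\ge1-2\eps$, and otherwise redraw it from $\mu_j$.
Given the earlier blocks, old and new, the new $j$-th block has law
$(1-\eps)\mu_j+\eps\mu_j$. So the outcome has law $\mu'$. Conversely, given $B'$
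with law $\mu'$, put successively $B_j=B'_j$ with probability $1-\eps$, and
otherwise draw $B_j$ from $\eps^{-1}(f_j(\,\cdot\mid B_{<j})-1+\eps)\mu_j$. The
outcome has law $\mu$. Conditionally on its input, each of these two procedures
is of the form considered in part~3.

\medskip\noindent
{\bf 5.} \emph{Conclusion.} Take $c<\min\{c_1/2,\eps/8\}$ and suppose that
$\nu(Z_N(u,\eta)>z)>e^{-cN}$. By (\ref{erase}), there are $m$ and $a$ with
$\mu(F_a(\cdot,\eta+\Delta)\ge\eps z)\ge\eps e^{-cN}$. Apply in turn the first
coupling, (\ref{tal}), and the second coupling. For large $N$ this gives
\begin{align*}
\mu'\big(F_a(\cdot,\eta+4\Delta)\ge\eps z/2\big)&\ge\tfrac12\eps e^{-cN},\\
\mu'\big(F_a(\cdot,\eta+6\Delta)<\eps z/4\big)&\le2ke^{(c-c_1)N},\\
\mu\big(F_a(\cdot,\eta+9\Delta)<\eps z/8\big)&\le2ke^{(c-c_1)N}+2e^{-c_1N}
\le e^{-cN}.
\end{align*}
The second inequality in (\ref{erase}) completes the proof.
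\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound}
\label{S3}

In Sections~\ref{S3}--\ref{S6}, $\Iq$ denotes the right-hand side of
(\ref{rate}). We drop the argument $Q$ from $H_M$, $J_M$, $J$ and write
$H=H(Q\mid P)$.

\begin{proposition}\label{Pub}
For every $Q\in\Pinv(\wE^\N)$ and every real $a<\Iq(Q)$ there is an open
$\cO\ni Q$ such that
\begin{equation}\label{ub}
\limsup_{N\to\infty}\frac1N\log\Pr^x(R_N\in\cO)\le-a\qquad\text{for $\nu$-a.e.\ }x.
\end{equation}
\end{proposition}

The proof is by fractional moments, as in Toninelli \cite{To08} and
\cite[Lemma~2.1]{BGdH10}. We take them of blocks of words with a prescribed
total length, in the manner of Comets and Vargas \cite{CV06} for directed
polymers.

If $\alpha=1$ or $H=\infty$, put $\beta=1$. Otherwise choose $\beta\in(1,\alpha)$
with $H+(\beta-1)J>a$. Let $\gamma:=1/\beta$ and
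$\zeta:=\sum_n\rho(n)^\gamma\in[1,\infty)$. Subadditivity of $t\mapsto t^\gamma$
gives
\begin{equation}\label{conv}
\sum_n\rho^{*m}(n)^\gamma\le\zeta^m,\qquad m\in\N_0.
\end{equation}

\subsection{Step 1: Choice of a test function}

Fix $M$. By (\ref{DV}) there is a bounded continuous $\varphi$ on $\wE^M$ with
$P_M(e^\varphi)=1$ and $Q_M(\varphi)\ge\min\{H_M,M^2\}-1$. Put
$w_n:=P_M(e^\varphi1_{\{T_M=n\}})$. Then $\sum_nw_n=1$ and
$w_n\le e^{\|\varphi\|_\infty}\rho^{*M}(n)$. By (\ref{conv}) we can choose $n_1$
with $\sum_{n>n_1}w_n^\gamma\le1$.

If $\beta=1$, put $f:=\varphi$. If $\beta>1$, then $J_M<\infty$, and (\ref{DV})
provides a bounded continuous $\chi$ on $\wE$, non-zero on finitely many $E^n$
only, such that $\nu_n(e^\chi)=1$ for all $n$ and
$\E_Q[\chi(K^{(M)})]\ge J_M-1$. Put
\[
p(n):=\tfrac12\big(Q(T_M=n)+2^{-n}\big),\qquad
\lambda(n):=1_{\{n\le n_1\}}\log p(n),
\]
so that $\E_Q[\lambda(T_M)]\ge-h_Q(T_M)-\log2$, and define
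\begin{equation}
f:=\varphi+(\beta-1)\big[\chi(K^{(M)})+\lambda(T_M)\big].
\end{equation}
In both cases $f$ is a bounded continuous function of $M$ words. By
Lemma~\ref{Lent}(a,c),
\begin{equation}\label{Qf}
\limsup_{M\to\infty}Q(f)/M\ge H+(\beta-1)J>a.
\end{equation}

\subsection{Step 2: Fractional moment of one block}

Let $V_n(x):=\E^x[e^f;T_M=n]$ and $U_n(x):=\E^x[e^\varphi;T_M=n]$. Both depend
only on $x_{(0,n]}$, and $\nu(U_n)=w_n$. We claim that
\begin{equation}\label{oneblock}
\sum_n\nu(V_n^\gamma)\le2.
\end{equation}
This is clear for $\beta=1$. For $\beta>1$, note that $K^{(M)}=x_{(0,n]}$ on
$\{T_M=n\}$, however the letters are cut. Since $\gamma(\beta-1)=1-\gamma$,
H\"older's inequality gives
\[
\nu(V_n^\gamma)=e^{(1-\gamma)\lambda(n)}\,\nu_n\big(e^{(1-\gamma)\chi}U_n^\gamma\big)
\le e^{(1-\gamma)\lambda(n)}w_n^\gamma .
\]
The sum over $n\le n_1$ is at most $\sum_np(n)^{1-\gamma}w_n^\gamma\le1$, again
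by H\"older's inequality. The sum over $n>n_1$ is at most $1$ by the choice of
$n_1$.

\subsection{Step 3: Estimate of the large deviation probability}

For $0\le l<M+g$ and $k\in\N$, put
\[
W_{l,k}(x):=\E^x\Big[\exp\sum_{b=0}^{k-1}f\big(\widetilde\theta^{\,l+b(M+g)}Y\big)\Big].
\]
Decompose according to the total length of the first $l$ words, of each of the
$k$ blocks of $M$ words, and of each group of $g$ words between two blocks.
Each term is a product of factors $\rho^{*l}(\cdot)$ and $\rho^{*g}(\cdot)$ and
of $k$ shifted functions $V_n$. The latter depend on intervals separated by at
least $g$ sites. Subadditivity of $t\mapsto t^\gamma$, together with
(\ref{dec}), (\ref{conv}) and (\ref{oneblock}), yields
$\nu(W_{l,k}^\gamma)\le\zeta^l(4\zeta^g)^k$. By Markov's inequality and the
Borel--Cantelli lemma, $\nu$-a.s.\ $W_{l,k}\le(8\zeta^g)^{\beta k}$ for all
large $k$.

Let $\cO:=\{Q'\colon Q'(f)>Q(f)-1\}$ and $k:=\lfloor N/(M+g)\rfloor-1$. Up to an
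error that is bounded in $N$, $NR_N(f)$ is the sum over $l$ of the exponents
appearing in $W_{l,k}$. On $\{R_N\in\cO\}$ one of these exponents is therefore
at least $N(Q(f)-1)/(M+g)-O(1)$. Markov's inequality now gives, $\nu$-a.s.,
\[
\limsup_{N\to\infty}\frac1N\log\Pr^x(R_N\in\cO)\le
-\frac{Q(f)-1-\beta\log(8\zeta^g)}{M+g}.
\]
By (\ref{Qf}), the right-hand side is below $-a$ for a suitable $M$. This proves
Proposition~\ref{Pub}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound}
\label{S4}

Let $J_-:=\liminf_{M\to\infty}J_M/M\le J$.

\begin{proposition}\label{Plb}
For every $Q\in\Pinv(\wE^\N)$ and every open $\cO\ni Q$,
\begin{equation}\label{lb}
\liminf_{N\to\infty}\frac1N\log\Pr^x(R_N\in\cO)\ge-\big[H+(\alpha-1)J_-\big]
\qquad\text{for $\nu$-a.e.\ }x.
\end{equation}
\end{proposition}

We may assume that the right-hand side is finite. Choose a local observable
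$\Phi$ and $\delta>0$ such that, with $u:=Q(\Phi)$, the set $\cO$ contains
$\{Q'\colon|Q'(\Phi)-u|\le3\delta\}$. Call a triple $(j,w,\eta)$
\emph{attainable} if there is a $b\in\N$ such that, for all large $N$,
\begin{equation}\label{attain}
\nu\Big(\max_{n\le bN}Z_{N,n}(u,\eta)\ge e^{-wN}\Big)\ge e^{-jN}.
\end{equation}
Thus $j$ is the cost of finding suitable letters and $w$ the cost of cutting
them. We want an attainable triple with $j$ so small that Lemma~\ref{Lcore}
applies.

\subsection{Step 1: From one scale to all scales}

\begin{lemma}\label{Lchain}
For every $\eps>0$ there is an $m_0$ with the following property. If, for some
$m\ge m_0$ and $\bar n\in\N$, the event
$A:=\{\max_{n\le\bar n}Z_{m,n}(u,\eta)\ge e^{-wm}\}$ satisfies
$\nu(A)\ge e^{-jm}$, then $(j+\eps,w+\eps,\eta+\eps)$ is attainable.
\end{lemma}

\begin{proof}
We proceed in rounds, the first of which starts at $0$. A round starting at $t$
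succeeds if $\theta^tx\in A$. In that case let $n$ be the smallest index for
which $Z_{m,n}(u,\eta)\ge e^{-wm}$ at $\theta^tx$, and start the next round at
$t+n+gs$. The event that the first $i$ rounds succeed, with $t+n=t'$ in the
$i$-th round, depends only on $x_{(0,t']}$. The next round then depends only on
the letters beyond $t'+gs$. So $k:=\lfloor N/(m+g)\rfloor$ rounds succeed with
probability at least $(e^{-jm}/2)^k$.

On this event, cut $m$ words in each round as in the definition of $Z_{m,n}$,
followed by $g$ words of length $s$. Complete to $N$ words with words of length
$s$. All these cuttings have the same total length, which is at most
$(\bar n+s)N$. Their total probability is at least $e^{-wmk}\rho(s)^{gk+m+g}$,
and they satisfy $|S_N-Nu|\le\eta mk+(2g+r)k+2(m+g)$. The claim follows when
$m_0\ge r$ is large in terms of $\eps,g,r,\rho(s)$.
\end{proof}

\subsection{Step 2: Separating the two costs}

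\begin{lemma}\label{Lplant}
For every $\eps>0$ and all large $M$ there is a $j\in[0,J_M/M]$ such that
$(j+\eps,H-j+\eps,\eps)$ is attainable.
\end{lemma}

\begin{proof}
Let $\mu:=Q_M(\,\cdot\mid T_M\le L_0)$ and $v(n):=\mu(T_M=n)$. Let $f$ be a
finite version of $d\mu/dP_M$ that vanishes on $\{T_M=n\}$ when $v(n)=0$. Define
$\phi$ on $\wE$ by
\begin{equation}\label{phidef}
\E^x[f;T_M=n]=v(n)\,\phi(x_{(0,n]}),
\end{equation}
with $\phi:=1$ on $E^n$ when $v(n)=0$. Otherwise $\phi$ is on $E^n$ the density
of $\LL_\mu(K^{(M)}\mid T_M=n)$ with respect to $\nu_n$. As $L_0\to\infty$,
\[
\mu(\log f)\to H_M,\qquad\mu(\log\phi(K^{(M)}))\to J_M,\qquad
\mu(S_M)\to(M-r+1)u,
\]
and these limits are finite. Fix $L_0$ such that all three errors are at most
$1$. Let $\mathcal G$ be the set of $(z_1,\dots,z_k)\in(\wE^M)^k$ with
\begin{equation}\label{typical}
\prod_{b=1}^kf(z_b)\le e^{k(H_M+2)},\quad
\prod_{b=1}^k\phi(\kappa(z_b))\le e^{k(J_M+2)},\quad
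\Big|\sum_{b=1}^kS_M(z_b)-kMu\Big|\le k(r+1).
\end{equation}
By the law of large numbers, $\mu^{\otimes k}(\mathcal G)\ge\frac12$ for large
$k$.

Divide the first $m:=k(M+g)$ words into blocks $z_1,\dots,z_k$ of $M$ words,
each followed by $g$ filling words. Let $\mathcal E$ be the event that all
filling words have length $s$ and $(z_1,\dots,z_k)\in\mathcal G$. Put
\[
W_n(x):=\rho(s)^{-gk}\,\E^x\Big[\prod_{b=1}^kf(z_b);\ \mathcal E,\ T_m=n\Big].
\]
We need three estimates. First, the lower bound in (\ref{dec}) gives
$\sum_n\nu(W_n)\ge2^{-k}\mu^{\otimes k}(\mathcal G)$. At most $kL_0$ of the
$W_n$ are non-zero, so for large $k$ we can fix an $n$ with
\begin{equation}\label{W1}
\nu(W_n)\ge2e^{-k}.
\end{equation}
Second, of the three constraints in (\ref{typical}) keep only the middle one,
which does not involve the cuts inside the blocks. Sum over these cuts by means
of (\ref{phidef}). With $n_1,\dots,n_k$ the total lengths of the blocks, we get
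\begin{equation}\label{W2}
W_n(x)\le\sum_{n_1,\dots,n_k}v(n_1)\cdots v(n_k)\,e^{k(J_M+2)}=e^{k(J_M+2)}.
\end{equation}
Third, $|S_m-mu|\le k(2r+2g+1)$ on $\mathcal E$. So for large $M$ the first
constraint in (\ref{typical}) yields
\begin{equation}\label{W3}
Z_{m,n}(u,\eps/2)\ge\rho(s)^{gk}e^{-k(H_M+2)}\,W_n .
\end{equation}

By (\ref{W1}--\ref{W2}), for large $k$ there is an integer $i\in[-1,J_M+2]$
such that
\[
\nu\big(W_n1_{\{e^{ki}\le W_n<e^{k(i+1)}\}}\big)\ge e^{-k}/(J_M+4)\ge e^{-2k}.
\]
Hence $\nu(W_n\ge e^{ki})\ge e^{-k(i+3)}$. Let $i'$ be the point of $[0,J_M]$
closest to $i$. Then (\ref{W3}) gives
\[
\nu\Big(Z_{m,n}(u,\eps/2)\ge\rho(s)^{gk}e^{-k(H_M-i'+4)}\Big)\ge e^{-k(i'+5)}.
\]
Put $j:=i'/(M+g)$ and recall Lemma~\ref{Lent}(a). For large $M$, the hypothesis
of Lemma~\ref{Lchain} holds for the triple $(j+\eps/2,H-j+\eps/2,\eps/2)$.
Apply that lemma with $\eps/2$.
\end{proof}

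\subsection{Step 3: Searching with one extra word}

This step is the rare stretch strategy of \cite[Section~4]{BGdH10}, with the
search restricted to the most likely increments.

\begin{lemma}\label{Ljump}
Let $\alpha<\beta<\infty$, and let $(j,w,\eta)$ be attainable with $j>0$. Then
$(\eps,w+\beta j+\eps,\eta+\eps)$ is attainable for every $\eps>0$.
\end{lemma}

\begin{proof}
There are arbitrarily large $K$ for which at least $K$ integers $t$ satisfy
$\rho(t)\ge K^{-\beta}$. Indeed, otherwise the $K$-th largest weight of $\rho$
would be below $K^{-\beta}$ for all large $K$, which would force
$\alpha\ge\beta$. Take such a $K$, put $N:=\lceil j^{-1}\log K\rceil$, and let
$A$ be the event in (\ref{attain}). It depends on $x_{(0,bN]}$, and
$\nu(A)\ge e^{-j}/K$. Among the above integers select at least $K/(bN+g)$ with
mutual distances $\ge bN+g$. Conditioning on the trials one after the other, we
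find that
\[
\nu\big(\theta^tx\notin A\text{ for all selected }t\big)
\le\big(1-\tfrac12\nu(A)\big)^{K/(bN+g)}\le\exp\Big[-\frac{e^{-j}}{2(bN+g)}\Big].
\]
So $\theta^tx\in A$ for some selected $t$ with probability at least of order
$1/N$. In that case we take $\tau_1=t$, which has probability at least
$e^{-\beta jN}$ and changes $S_N-Nu$ by at most $2$. For large $K$ this gives
$Z_{N+1,n}(u,\eta+\eps/2)\ge e^{-(w+\beta j)N}$ for some $n$ in a deterministic
finite range. Apply Lemma~\ref{Lchain} with $m=N+1$ and $\eps/2$.
\end{proof}

\subsection{Step 4: From rare letters to typical letters}

Let $c$ be the constant of Lemma~\ref{Lcore} for $\Phi$ and $\delta$, and let
$0<\eps<\frac12\min\{c,\delta\}$. Use Lemma~\ref{Lplant} with a large $M$ such
that $J_M/M\le J_-+\eps$.

If $\alpha=\infty$, then $J_-=0$, and $(2\eps,w,\eps)$ is attainable with
$w:=H+\eps$. If $\alpha<\infty$ and $\beta>\alpha$, then Lemma~\ref{Ljump} shows
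that $(\eps,w,2\eps)$ is attainable with
\[
w:=H+(\beta-1)(J_-+\eps)+(\beta+2)\eps .
\]
In both cases $\nu(Z_N(u,\delta)>\frac12e^{-wN})>e^{-cN}$ for large $N$. By
Lemma~\ref{Lcore} and the Borel--Cantelli lemma, $\nu$-a.s.\
$Z_N(u,2\delta)\ge\frac12ce^{-wN}$ for all large $N$. Moreover,
$\Pr^x(R_N\in\cO)\ge Z_N(u,2\delta)$ for large $N$. Letting $\eps\downarrow0$,
and then $\beta\downarrow\alpha$ if $\alpha<\infty$, we obtain
Proposition~\ref{Plb}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Tmain}}
\label{S5}

The theorem follows from Propositions~\ref{Pub} and \ref{Plb} and the next
lemma, which will be used again in Section~\ref{S7}.

\begin{lemma}\label{Llocal}
Suppose that $\nu$ is $\psi$-mixing or that $E$ is compact. Let
$I\colon\Pinv(\wE^\N)\to[0,\infty]$ be such that, for every $Q$:\\
{\rm(U)} for each real $a<I(Q)$, \eqref{ub} holds for some open $\cO\ni Q$;\\
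{\rm(L)} for each open $\cO\ni Q$,
$\liminf_N\frac1N\log\Pr^x(R_N\in\cO)\ge-I(Q)$ for $\nu$-a.e.\ $x$.\\
Then the quenched LDP holds with rate function $I$.
\end{lemma}

\begin{proof}
{\bf 1.} If $\cO$ is as in (U), then (L) gives $I\ge a$ on $\cO$. So $I$ is
lower semi-continuous. For each $\cO$ in a countable base of the topology, apply
(L) along a sequence that minimises $I$ over $\cO$. This gives the lower bound
for all open sets, outside a single null set. For each rational $a$, cover
$\{I>a\}$ by countably many neighbourhoods as in (U). This gives the upper bound
for all compact sets, outside a single null set.

\medskip\noindent
{\bf 2.} It remains to prove $\nu$-a.s.\ exponential tightness, which yields the
upper bound for closed sets and the compactness of the level sets
(\cite[Lemma~1.2.18]{DZ98}). Let $C\subset\wE$ be compact with
$q:=\Pr(Y^{(1)}\notin C)\le\frac12$, and let $i\in\N$. Any set of at least $N/i$
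words contains at least $N/(i(g+1))$ words that are separated by $g$ words or
more. So in the $\psi$-mixing case
\[
\Pr\big(R_N(Y^{(1)}\notin C)>1/i\big)\le2^N(2q)^{N/(i(g+1))}.
\]
For compact $E$, take for $C$ the words up to a given length. Then the same
bound holds with $g=0$, because the lengths are independent. Given $a\in\N$, we
can thus choose compact sets $C_i$ such that this probability is at most
$e^{-(a+1+i)N}$ for all $N$. The set
$\mathcal K_a:=\{Q\colon Q(Y^{(1)}\notin C_i)\le1/i\ \forall\,i\}$ is closed,
and tight by shift invariance, hence compact. Since
$\Pr(R_N\notin\mathcal K_a)\le e^{-(a+1)N}$, the Borel--Cantelli lemma shows that
$\nu$-a.s.\ $\Pr^x(R_N\notin\mathcal K_a)\le e^{-aN}$ for all large $N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Trate}}
\label{S6}

{\bf 1.} Applying Proposition~\ref{Plb} to the neighbourhoods of
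Proposition~\ref{Pub}, we get $H+(\alpha-1)J\le H+(\alpha-1)J_-$. Hence $J=J_-$
when $1<\alpha<\infty$ and $H<\infty$. The case $m_Q<\infty$ is Lemma~\ref{LA}.

\medskip\noindent
{\bf 2.} Let $Q=tQ'+(1-t)Q''$ with $0<t<1$, and let $\xi$ be the label of the
component. Then $tH_M(Q')+(1-t)H_M(Q'')$ equals $H_M(Q)$ plus the mutual
information of $\xi$ and the first $M$ words. Similarly,
$tJ_M(Q')+(1-t)J_M(Q'')$ equals $J_M(Q)$ plus the conditional mutual information
of $\xi$ and $K^{(M)}$ given $T_M$. Both informations lie in $[0,\log2]$. So
$H(\,\cdot\mid P)$ is affine, $J$ is affine wherever it is a limit, and
$J(Q)=0$ if and only if $J(Q')=J(Q'')=0$. Together with part~1, this shows that
$\Iq$ is affine for every $\alpha\in[1,\infty]$.

\medskip\noindent
{\bf 3.} By Lemma~\ref{Lent}(b), $\Iq(P)=0$. If $\Iq(Q)=0$, then
Lemma~\ref{Lent}(a) gives $H_M(Q)\le\log2$ for all $M$. Hence
$h(Q\mid P)\le\log2$ and $Q\ll P$. Since $P$ is ergodic, $Q=P$.\qed

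%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Terg}}
\label{S7}

In this section $\nu$ is only ergodic. Choose $n_0\in\N$ and constants
$C_\eps\ge1$, $0<\eps<1$, such that
\begin{equation}\label{poly}
\rho(t)\le C_\eps t^{-\alpha+\eps}\quad(t\ge1),\qquad
\rho(t)\ge C_\eps^{-1}t^{-\alpha-\eps}\quad(t\ge n_0).
\end{equation}
Fix a local observable $\Phi$. For integers $m\ge0$, $\ell\ge n_0$ and
$v\in\Z^d$, put
\begin{equation}\label{Wdef}
W_{m,\ell,v}(x):=\sum_{y=0}^{\ell}\Pr^{\theta^yx}\big(T_m\le\ell,\ |S_m-v|\le1\big).
\end{equation}
A \emph{piece} is a tuple $(m,\ell,v,w,p)$ with $w,p>0$ and
$\nu(W_{m,\ell,v}\ge w)\ge p$. Its \emph{cost} is
\[
\inf_{0<\eps<1}\log\big[C_\eps(4\ell/p)^{\alpha+\eps}/w\big].
\]
A list of pieces $(m_i,\ell_i,v_i,w_i,p_i)$, $i=1,\dots,n$, has \emph{size}
$N:=\sum_i(m_i+1)$. It is a \emph{$(u,\eta,a)$-plan} if its total cost is at most
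$aN$ and
\[
\Big|\sum_{i=1}^nv_i-Nu\Big|+n(r+1)<\eta N .
\]

\subsection{Step 1: Extracting a plan}

\begin{lemma}\label{Lextract}
Suppose that $\limsup_N\frac1N\log Z_N(u,\eta)>-a$ with positive
$\nu$-probability. Then a $(u,\eta+\delta,a+\delta)$-plan exists for every
$\delta>0$.
\end{lemma}

\begin{proof}
Since $\alpha>1$, some positive moment of $\tau_1$ is finite. So there is a $b$
with $\Pr(\sum_{i\le N}\log_2\tau_i>bN)\le e^{-(a+1)N}$ for all $N$. Given $N$,
put $p:=N^{-d-4}$ and $\ell(j):=N2^{j+1}$. For $0\le m<N$, $0\le j\le bN$ and
$|v|\le N$, choose a quantile $w=w(m,j,v)$ with
\[
\nu(W_{m,\ell(j),v}>w)\le p\le\nu(W_{m,\ell(j),v}\ge w).
\]
There are $O(N^{d+2})$ such triples. By the Borel--Cantelli lemma, $\nu$-a.s.\
$W_{m,\ell(j),v}\le w(m,j,v)$ for all of them once $N$ is large. We can
therefore fix an $x$ and an arbitrarily large $N$ for which these inequalities
hold and $Z_N(u,\eta)\ge e^{-aN}$. At least half of $Z_N(u,\eta)$ comes from
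cuttings with $\sum_{i\le N}\log_2\tau_i\le bN$.

Split such a cutting into sections, starting a new section at the first word and
at each strict record of $\lfloor\log_2\tau_i\rfloor$. The record values
$j_1<\dots<j_n$ have sum at most $bN$, so $n=O(\sqrt N)$. The $i$-th section
consists of a record word and $m_i\ge0$ further words. The record word has
length $\ge2^{j_i}$ and ends at a site $y_i\le\ell(j_i)$. The further words have
total length $\le\ell(j_i)$, and their $S_{m_i}$ is within distance $1$ of some
$v_i\in\Z^d$ with $|v_i|\le N$. Moreover,
$|\sum_iv_i-Nu|\le\eta N+n(r+1)$.

The cutting is determined by the sites $y_i$ and the lengths of the further
words. By (\ref{poly}--\ref{Wdef}), the cuttings with a given list
$(m_i,j_i,v_i)_{i\le n}$ therefore have total probability at most
\[
\prod_{i=1}^nC_\eps2^{-(\alpha-\eps)j_i}\,W_{m_i,\ell(j_i),v_i}(x)
\le\prod_{i=1}^nC_\eps2^{-(\alpha-\eps)j_i}\,w_i,\qquad w_i:=w(m_i,j_i,v_i).
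\]
There are $e^{O(\sqrt N\log N)}$ lists. So for one of those that occur, the
right-hand side is at least $e^{-aN-O(\sqrt N\log N)}$, and in particular all
$w_i>0$. The pieces $(m_i,\ell(j_i),v_i,w_i,p)$ then have size $N$ and total
cost at most $aN+2\eps bN+O(\sqrt N\log N)$. Take first $\eps$ small and then
$N$ large.
\end{proof}

\subsection{Step 2: Repeating a plan}

\begin{lemma}\label{Lrepeat}
Suppose that a $(u,\eta,a)$-plan exists. Then, for $\nu$-a.e.\ $x$, there are
sets $\Pi_{N'}\subset\N^{N'}$ of cuttings such that:\\
{\rm(i)} $|S_{N'}-N'u|\le\eta N'$ on $\Pi_{N'}$ for all large $N'$;\\
{\rm(ii)} $\liminf_{N'}\frac1{N'}\log\rho^{\otimes N'}(\Pi_{N'})\ge-a$;\\
{\rm(iii)} $\lim_{K\to\infty}\limsup_{N'}\max_{\tau\in\Pi_{N'}}
\frac1{N'}\sum_{i\le N'}\tau_i1_{\{\tau_i>K\}}=0$.
\end{lemma}

\begin{proof}
Call a site $t$ \emph{$i$-good} if $W_{m_i,\ell_i,v_i}(\theta^tx)\ge w_i$. By the
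ergodic theorem the $i$-good sites have a density, which is at least $p_i$. Let
$k:=\lfloor N'/N\rfloor$. We make $nk$ rounds, using the first piece in the
first $k$ rounds, the second piece in the next $k$ rounds, and so on. Let $i(b)$
be the piece used in round $b$, with $i(0):=1$. Put $t_0:=0$, and let $t_b$ be
the first $i(b)$-good site that is $\ge t_{b-1}+3\ell_{i(b-1)}$.

In round $b$, with $i=i(b)$, cut one word ending at $t_b+y$ for some
$y\in[0,\ell_i]$. Then cut $m_i$ words as in the event in (\ref{Wdef}). The
round ends in $[t_b,t_b+2\ell_i]$. Hence its first word has length between $n_0$
and $t_b-t_{b-1}+\ell_i$, and the round contributes a factor of at least
\begin{equation}\label{round}
C_\eps^{-1}(t_b-t_{b-1}+\ell_i)^{-\alpha-\eps}\,w_i ,
\end{equation}
wherever the previous round ended. Complete to $N'$ words with words of length
$s$, and let $\Pi_{N'}$ be the set of all cuttings so obtained. Then
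$|S_{N'}-k\sum_iv_i|\le kn(r+1)+N$, which gives (i).

Every $i$-good site in $[t_{(i-1)k},t_{ik}]$ lies in one of the intervals
$[t_b,t_b+3\ell_{i(b)})$ with $(i-1)k\le b\le ik$. So there are at most
$3\ell_ik+O(1)$ of them. On the other hand, there are at least
$p_i(t_{ik}-t_{(i-1)k})-o(t_{ik})$ of them. Induction on $i$ gives
\[
t_{ik}=O(k),\qquad t_{ik}-t_{(i-1)k}\le3\ell_ik/p_i+o(k).
\]
By concavity of the logarithm, the product of (\ref{round}) over the rounds with
$i(b)=i$ is at least $[C_\eps^{-1}(4\ell_i/p_i+o(1))^{-\alpha-\eps}w_i]^k$. This
holds for each $\eps$, and (ii) follows.

For large $K$, a word of length $\tau>K$ is the first word of some round $b$.
At least $\tau/2$ sites $t\in(t_{b-1},t_b)$ then have no $i(b)$-good site in
$[t,t+K/4]$. By the ergodic theorem, the density of the sites with no $i$-good
site in $[t,t+K/4]$ tends to $0$ as $K\to\infty$, for each $i$. Since
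$t_{nk}=O(k)$, this gives (iii).
\end{proof}

\subsection{Step 3: The LDP and convexity}

Define
\[
I(Q):=-\inf_{\cO\ni Q,\ \cO\text{ open}}\ \operatorname*{ess\,sup}_x\
\limsup_{N\to\infty}\frac1N\log\Pr^x(R_N\in\cO).
\]
Then (U) in Lemma~\ref{Llocal} holds by definition. By Lemma~\ref{Lextract},
\begin{equation}\label{plans}
I(Q)<a\quad\Longrightarrow\quad
\text{a $(Q(\Phi),\eta,a)$-plan exists for every $\Phi$ and every $\eta>0$.}
\end{equation}
Together with Lemma~\ref{Lrepeat}(i,ii), this gives (L). So the quenched LDP
holds with rate function $I$.

Suppose that $I(Q_1)<a_1$ and $I(Q_2)<a_2$, and let $N_1,N_2$ be the sizes of
the corresponding plans in (\ref{plans}). Then $N_2$ copies of the first plan
and $N_1$ copies of the second form a
$(\frac12(Q_1+Q_2)(\Phi),\eta,\frac12(a_1+a_2))$-plan. By Lemma~\ref{Lrepeat},
$I(\frac12(Q_1+Q_2))\le\frac12(a_1+a_2)$. Being lower semi-continuous, $I$ is
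convex.

\subsection{Step 4: Identification of the rate function}

{\bf 1.} By Varadhan's lemma, for each bounded continuous $f$ the sequence
$\frac1N\log\E^x[e^{NR_N(f)}]$ converges $\nu$-a.s.\ to a constant $\Lambda(f)$.
By convexity, $I(Q)=\sup_f\{Q(f)-\Lambda(f)\}$ (\cite[Theorem~4.5.10]{DZ98}). Let
$Q\in\mathscr R_\nu$. Apply (\ref{DV}) conditionally on $\kappa(Y)$ and average,
to get
\[
\E_Q\Big[\frac1N\log\E^{\kappa(Y)}\big[e^{NR_N(f)}\big]\Big]
\ge\E_Q[R_N(f)]-\frac1ND_N(Q).
\]
Since $\LL_Q(\kappa(Y))\le m_Q\Psi_Q=m_Q\nu$, the left-hand side tends to
$\Lambda(f)$ by bounded convergence. Also $\E_Q[R_N(f)]\to Q(f)$. Hence $I\le D$
on $\mathscr R_\nu$. As $I$ is lower semi-continuous, it is at most the
right-hand side of (\ref{ergrate}).

\medskip\noindent
{\bf 2.} Conversely, let $I(Q)<a$, and let $\Phi$ and $\eta$ be given. We
construct a $Q'\in\mathscr R_\nu$ with $|Q'(\Phi)-Q(\Phi)|\le\eta$ and
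$D(Q')\le a$, which will complete the proof. Take a plan as in (\ref{plans}).
Fix an $x$ that is generic for $\nu$ and for which Lemma~\ref{Lrepeat} applies.
Cut $x$ according to $\rho^{\otimes N'}(\,\cdot\mid\Pi_{N'})$, continue with
words of length $s$, and let
\[
Q^{N'}:=\frac1{N'}\sum_{i=0}^{N'-1}\LL(\widetilde\theta^iY).
\]
By (iii) and the compactness of $E$, these laws are tight. Let $Q'$ be a limit
along a subsequence. It is shift invariant, and $|Q'(\Phi)-Q(\Phi)|\le\eta$ by
(i). By (iii), $m_{Q'}=\lim\E[T_{N'}]/N'<\infty$ along this subsequence, and for
continuous $\varphi$ on $E^\N$,
\[
m_{Q'}\Psi_{Q'}(\varphi)=\lim\frac1{N'}\E\Big[\sum_{t=0}^{T_{N'}-1}\varphi(\theta^tx)\Big]
=m_{Q'}\,\nu(\varphi).
\]
Thus $Q'\in\mathscr R_\nu$.

Finally, put $e_l:=\E[h(\LL(\tau_l\mid\tau_1,\dots,\tau_{l-1})\mid\rho)]$. The
chain rule gives $\sum_{l\le N'}e_l=-\log\rho^{\otimes N'}(\Pi_{N'})$, while
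$e_l=-\log\rho(s)$ for $l>N'$. Since $\kappa(\widetilde\theta^iY)=\theta^{T_i}x$
is a function of $\tau_1,\dots,\tau_i$, we have
$D_M(\LL(\widetilde\theta^iY))\le e_{i+1}+\dots+e_{i+M}$. The functional $D_M$
is convex and lower semi-continuous, being the relative entropy of two
continuous affine images of its argument. So (ii) gives
$D_M(Q')\le\limsup_{N'}D_M(Q^{N'})\le Ma$ for every $M$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Tcounter}}
\label{S8}

{\bf 1.} \emph{The letters.} Since $\E[e^{\sqrt{\tau_1}/2}]<\infty$, there is a
$b\in\N$ such that
\begin{equation}\label{sqrt}
\Pr\Big(\sum_{i=1}^N\sqrt{\tau_i}>bN\Big)\le\rho(1)^{2N},\qquad N\in\N .
\end{equation}
Put $\lambda:=512b^2$, $N_k:=2^{k^2}$ and $L_k:=\lambda N_k^2$. Let $\Xi_k$,
$k\in\N$, be independent stationary renewal processes on $\Z$, the gaps of
$\Xi_k$ being $L_k$ or $L_k+1$ with probability $\frac12$ each. Let
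$A_k:=\Xi_k+\{0,\dots,N_k-1\}$, and let $X$ be the indicator of
$\bigcup_kA_k$. Each $\Xi_k$ is a function of an irreducible aperiodic finite
Markov chain. So $X$ is a factor of a product of mixing systems, and is mixing.
With $(1)$ the one-letter word $1$, consider the closed set and the open set
\[
\mathcal C:=\{Q\colon Q(Y^{(1)}=(1))\ge\tfrac34\}\ \subset\
\cO:=\{Q\colon Q(Y^{(1)}=(1))>\tfrac12\}.
\]
Any LDP would imply that
\begin{equation}\label{would}
\limsup_{N\to\infty}\frac1N\log\Pr^x(R_N\in\mathcal C)\le
\liminf_{N\to\infty}\frac1N\log\Pr^x(R_N\in\cO).
\end{equation}

\noindent
{\bf 2.} \emph{Favourable scales.} The events $\{\Xi_k\cap[2,L_k/k]\ne\emptyset\}$
are independent and have probability $\sim1/k$, so a.s.\ infinitely many of
them occur. For such a $k$ and a point $t\in\Xi_k\cap[2,L_k/k]$, take
$\tau_1=t-1$ and $\tau_2=\dots=\tau_{N_k}=1$. Then $R_{N_k}\in\mathcal C$ for
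$k\ge2$. This cutting has probability at least
$e^{-N_k\sqrt{\lambda/k}}\rho(1)^{N_k}$. So the left-hand side of (\ref{would})
is a.s.\ at least $\log\rho(1)$.

\medskip\noindent
{\bf 3.} \emph{Unfavourable scales.} The probability that $A_l$ meets
$[1,L_l/l^2]$ is at most $l^{-2}+N_l/L_l$, which is summable. So a.s.\ this
happens for finitely many $l$ only. Let $k$ be large, put $N:=2^kN_k$, and
suppose that $\sum_{i\le N}\sqrt{\tau_i}\le bN$. Then $T_N\le b^2N^2<L_l/l^2$ for
all $l>k$, so none of $T_1,\dots,T_N$ lies in $A_l$ for $l>k$.

For $l\le k$, distinct intervals of $A_l$ are at distance at least $L_l/2$. So
the words that lead from one visited interval to the next satisfy
$\sum\min\{1,2\tau_i/L_l\}\ge1$. Consequently,
\[
\#\{i\le N\colon X_{T_i}=1\}\le
\sum_{l\le k}N_l\Big(1+\sum_{i\le N}\min\{1,2\tau_i/L_l\}\Big).
\]
The $N_l$ are distinct powers of $2$, so $\sum_l\min\{N_l,y^2/N_l\}\le4y$ for all
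$y>0$. Taking $y=\sqrt{2\tau_i/\lambda}$, we bound the right-hand side by
\[
2N_k+4\sqrt{2/\lambda}\,bN=2^{1-k}N+N/4\le N/2 .
\]
Hence $R_N\notin\cO$. By (\ref{sqrt}), the right-hand side of (\ref{would}) is
a.s.\ at most $2\log\rho(1)<\log\rho(1)$. So (\ref{would}) fails for
$\nu$-a.e.\ $x$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix: Finite mean word length}
\label{SA}

\begin{lemma}\label{LA}
If $\nu$ is $\psi$-mixing and $m_Q<\infty$, then
$\lim_{M\to\infty}J_M(Q)/M=m_QH(\Psi_Q\mid\nu)$.
\end{lemma}

\begin{proof}
By the shift invariance of $Q$,
\begin{equation}\label{tower}
\E_Q\Big[\sum_{k=0}^{T_M-1}\delta_{\theta^k\kappa(Y)}\Big]=Mm_Q\Psi_Q,
\qquad M\in\N.
\end{equation}

\noindent
{\bf 1.} \emph{Lower bound.} Let $\varphi$ be bounded on $E^n$ with
$\nu_n(e^\varphi)=1$. On $E^t$ put
\[
F_t(x):=\frac1{n+g}\sum_{k=0}^{t-n}\big[\varphi(x_{(k,k+n]})-\log2\big].
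\]
Apply H\"older's inequality over the $n+g$ residue classes of $k$, and
(\ref{dec}) within each class. This gives $\nu_t(e^{F_t})\le1$. By (\ref{DV}) and
(\ref{tower}),
\[
J_M(Q)\ge\E_Q\big[F_{T_M}(K^{(M)})\big]
=\frac{Mm_Q[\Psi_Q(\varphi)-\log2]}{n+g}+O(1),\qquad M\to\infty .
\]
Divide by $M$ and let $M\to\infty$. Then optimise over $\varphi$ and let
$n\to\infty$.

\medskip\noindent
{\bf 2.} \emph{Upper bound.} Fix $M$ and put $m':=(M+g)m_Q\ge2$. Divide the
words into groups of $M+g$, and in each group mark the interval covered by the
first $M$ words. Shift the marked letter sequence by $k$, sum over
$0\le k<T_{M+g}$, average over $Q$ and divide by $m'$. This defines a
shift-invariant law $\widehat Q$ of marked letter sequences, whose letter
marginal is $\Psi_Q$ by (\ref{tower}). Under $\widehat Q$, a marked interval
starts at a given site with probability $1/m'$, and given this its content has
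law $\LL_Q(K^{(M)})$.

Let $\xi_n$ be the collection of marked intervals that start and end in $(0,n]$.
They are separated by at least $g$ sites. Let $\chi$ be bounded on $\wE$ with
$\nu_t(e^\chi)=1$ for all $t$, and put
$F:=\sum_{I\in\xi_n}[\chi(X_I)-\log2]$. For each fixed value of $\xi_n$,
(\ref{dec}) gives $\nu_n(e^F)\le1$. Hence, by (\ref{DV}),
\[
\widehat Q(F)\le\E_{\widehat Q}\big[h\big(\LL_{\widehat Q}(X_{(0,n]}\mid\xi_n)\mid\nu_n\big)\big]
\le h\big((\Psi_Q)_n\mid\nu_n\big)+h_{\widehat Q}(\xi_n).
\]
As $n\to\infty$, $\widehat Q(F)/n\to(\E_Q[\chi(K^{(M)})]-\log2)/m'$. The
collection $\xi_n$ is determined by the indicators of its left and right
endpoints. Each of these $2n$ indicators has mean at most $1/m'$, so
$h_{\widehat Q}(\xi_n)\le2n(1+\log m')/m'$. Letting $n\to\infty$ and optimising
over $\chi$, we arrive at
\[
J_M(Q)\le(M+g)\,m_QH(\Psi_Q\mid\nu)+2\log m'+2+\log2 .
\]
Divide by $M$ and let $M\to\infty$.
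\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Bi08}
M.\ Birkner, Conditional large deviations for a sequence of words,
Stoch.\ Proc.\ Appl.\ 118 (2008) 703--729.

\bibitem{BGdH10}
M.\ Birkner, A.\ Greven and F.\ den Hollander, Quenched large deviation
principle for words in a letter sequence, Probab.\ Theory Relat.\ Fields 148
(2010) 403--456; arXiv:0807.2611.

\bibitem{BGdH23}
M.\ Birkner, A.\ Greven and F.\ den Hollander, Correction to: Quenched large
deviation principle for words in a letter sequence, Probab.\ Theory Relat.\
Fields 187 (2023) 523--569.

\bibitem{Br83}
R.C.\ Bradley, On the $\psi$-mixing condition for stationary random sequences,
Trans.\ Amer.\ Math.\ Soc.\ 276 (1983) 55--66.

\bibitem{Br05}
R.C.\ Bradley, Basic properties of strong mixing conditions. A survey and some
open questions, Probab.\ Surveys 2 (2005) 107--144.

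\bibitem{CV06}
F.\ Comets and V.\ Vargas, Majorizing multiplicative cascades for directed
polymers in random media, ALEA 2 (2006) 267--277.

\bibitem{DZ98}
A.\ Dembo and O.\ Zeitouni, \emph{Large Deviations Techniques and Applications},
2nd edition, Springer, 1998.

\bibitem{dHP14}
F.\ den Hollander and J.\ Poisat, Large deviation principles for words drawn
from correlated letter sequences, Electron.\ Commun.\ Probab.\ 19 (2014),
no.\ 12, 1--16; arXiv:1303.5383.

\bibitem{dHZ}
F.\ den Hollander and M.\ Zamparo, Quenched large deviations in renewal theory,
Stoch.\ Proc.\ Appl.\ (2024); arXiv:2309.07502.

\bibitem{RS11}
F.\ Rassoul-Agha and T.\ Sepp\"al\"ainen, Process-level quenched large
deviations for random walk in random environment, Ann.\ Inst.\ H.\ Poincar\'e
Probab.\ Statist.\ 47 (2011) 214--242.

\bibitem{Ta95}
M.\ Talagrand, Concentration of measure and isoperimetric inequalities in
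product spaces, Publ.\ Math.\ IH\'ES 81 (1995) 73--205.

\bibitem{To08}
F.L.\ Toninelli, Disordered pinning models and copolymers: beyond annealed
bounds, Ann.\ Appl.\ Probab.\ 18 (2008) 1569--1587.

\end{thebibliography}
\end{document}
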